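\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\spn}{span}

\title{\Large\textbf{A short proof of the classification of relative amenability\\ in graph product von Neumann algebras}}
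\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli, and Nelson determined when one induced-subgraph subalgebra of a graph product of von Neumann algebras is amenable relative to another. We give a short proof of their theorem. Every obstruction is read off from a single operator, the projection onto the words that begin with a given vertex. The argument needs no bimodule calculations, factoriality theorems, or intertwining, and it treats traces and general states together.
\end{abstract}

\section*{Introduction}

A graph product combines a family of objects indexed by the vertices of a graph, making those at adjacent vertices commute and those at non-adjacent vertices free. The construction is due to Green \cite{Gr90} for groups. Its operator algebraic version was developed by M\l{}otkowski \cite{Ml04}, Speicher and Wysocza\'nski \cite{SW16}, and Caspers and Fima \cite{CF17}. Each set $U$ of vertices generates a subalgebra $M_U$ of the graph product $M$, and the relative position of these subalgebras is a recurring issue in rigidity theory (see, for instance, \cite{BCC24,CKE21}).

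Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli, and Nelson \cite{CdSHJKN} classified the pairs of such subalgebras for which one is amenable relative to the other. The purpose of this note is to prove their classification by elementary means. As in their paper, a von Neumann algebra is called \emph{statial} when it comes with a faithful normal state.

\begin{introthm}\label{thm: main}
Let $(M,\varphi)$ be the graph product of statial von Neumann algebras $(M_v,\varphi_v)$ over a graph $\cG=(\cV,\cE)$, and let $V_1,V_2\subseteq\cV$. Suppose that each centralizer $M_v^{\varphi_v}$ contains a unitary $s_v$ with $\varphi_v(s_v)=0$. Then $M_{V_1}$ is amenable relative to $M_{V_2}$ inside $M$ exactly when the following two conditions are met.
\begin{enumerate}[(1)]
\item For every $v\in V_1\setminus V_2$, the algebra $M_v$ is amenable.
\item Whenever $v\in V_1\setminus V_2$ and $w\in V_1\setminus\{v\}$ are not adjacent,
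\begin{enumerate}[(a)]
\item $\dim M_v=\dim M_w=2$, and
\item every vertex of $V_1\setminus\{v,w\}$ is adjacent to both $v$ and $w$.
\end{enumerate}
\end{enumerate}
\end{introthm}

\noindent When the $\varphi_v$ are traces, this is the tracial theorem of \cite{CdSHJKN}. Their theorem for general states has a less explicit condition in place of (2a). We recover that form by applying Theorem~\ref{thm: main} to a graph with two vertices.

\begin{introcor}\label{cor: statial}
Theorem~\ref{thm: main} remains true if \textup{(2a)} is replaced by
\begin{enumerate}
\item[\textup{(a$'$)}] the free product $M_{\{v,w\}}=M_v*M_w$ is amenable in case $w\notin V_2$, and is amenable relative to $M_w$ in case $w\in V_2$.
\end{enumerate}
\end{introcor}

The proof of necessity in \cite{CdSHJKN} starts from a normal form for words relative to two sets of vertices. This is used to decompose $L^2(M)$ as an $M_{V_1}$-$M_{V_2}$-bimodule and to compute fusion rules. A reduction to small subgraphs then follows from the weak containment theorem of Bannon, Marrakchi, and Ozawa \cite{BMO20}, together with factoriality results that rest on \cite{Ue11} and on ultrapowers. Reaching (2a) for traces takes, in addition, an analysis of intertwining and a result of Ioana \cite{Io15}. Several of these steps are of independent interest, but none is used here. We are not aware of another proof of the classification.

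Our argument runs as follows. For $v\in V_1\setminus V_2$, the projection $P_v$ onto the words beginning with $v$ belongs to the basic construction $\ip{M,e_{V_2}}$, so an expectation $\Phi\colon\ip{M,e_{V_2}}\to M_{V_1}$ can be applied to it directly. Together with $M_v$, this projection generates a copy of $B(L^2(M_v))$, which gives (1). If $v$ has a non-neighbor $w$ in $V_1$, then $P_v$ and $1-P_v$ each have two orthogonal conjugates, so both have measure exactly $1/2$ for $\varphi\circ\Phi$. This leaves no room for a third orthogonal conjugate, which gives (2b). It also leaves no room for a third dimension in $M_v$ or $M_w$, which gives (2a).

The ingredients have a history. The copy of $B(L^2(M_v))$, and its commutation with the right actions of the other vertex algebras, appear in \cite[Section 2.1]{CF17}. Ozawa \cite{Oz06} exploited such copies in free products, and Klisse \cite{Kl25} studied the $\mathrm{C}^*$-algebra obtained by adjoining the projections $P_v$ to a graph product. Counting orthogonal conjugates is the paradoxical decomposition method of Murray and von Neumann \cite{MvN43}, adapted to state zero unitaries by Avitzour \cite{Av82} and Barnett \cite{Ba95}. The closest precedents for our use of it are \cite[Lemma 2.4]{CKE21}, for groups, and \cite[Lemma C.2]{CdSHJKN}, which is applied there to three-vertex subgraphs after the bimodule reduction. What we add is the observation that the method works in $M$ itself with no reduction, and an analysis of its equality case (Lemma~\ref{lem: equality}). Our proof of sufficiency condenses the ideas of \cite[Lemmas C.1 and C.3]{CdSHJKN}, the first of which goes back to Monod and Popa \cite{MP03}.

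\section{Preliminaries}\label{sec: prelim}

\subsection{Reduced words and graph products}

Graphs are finite, undirected, and without loops, and $v\sim w$ means that $v$ and $w$ are adjacent. A possibly empty word $\bw=w_1\cdots w_n$ in the vertices is \emph{reduced} if any two occurrences of a letter $v$ are separated by a letter that is neither equal nor adjacent to $v$. \emph{Equivalence} of words is generated by two moves: swapping consecutive letters that are adjacent in $\cG$, and replacing $vv$ by $v$. Swaps take reduced words to reduced words.

Let $(M,\varphi)$ be the graph product of the $(M_v,\varphi_v)$. We represent $M$ on $\cH:=L^2(M,\varphi)$, write $\hat x\in\cH$ for the vector given by $x\in M$, and put $M_v^\circ:=\ker\varphi_v$. A \emph{reduced product of type $\bw$} is an element $x_1\cdots x_n$, where $\bw=w_1\cdots w_n$ is reduced and $x_i\in M_{w_i}^\circ$. The empty type gives the element $1$. We use only the following basic features of the construction \cite[Section 2]{CF17}.
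\begin{enumerate}[(G1)]
\item $M$ is generated by unital copies of the $M_v$, and $\varphi$ is a faithful normal state extending each $\varphi_v$. If $v\sim w$, then $M_v$ and $M_w$ commute.
\item The vectors $\hat x$, for $x$ a reduced product, span a dense subspace of $\cH$. Reduced products of inequivalent types give orthogonal vectors.
\item For $U\subseteq\cV$, the von Neumann algebra $M_U$ generated by the $M_u$, $u\in U$, is the graph product over the subgraph induced by $U$ (with $M_\varnothing=\bC$). There is a $\varphi$-preserving normal conditional expectation $E_U\colon M\to M_U$.
\end{enumerate}

\subsection{Amenability and relative amenability}

By a \emph{conditional expectation} we mean a contractive projection onto a unital von Neumann subalgebra, not assumed to be normal. By Tomiyama's theorem it is completely positive and bimodular over its range. A von Neumann algebra $N\subseteq B(\cK)$ is \emph{amenable}, or injective, if there is a conditional expectation $B(\cK)\to N$. This property does not depend on the faithful normal representation, and it passes from $N$ to $N'$ \cite[Chapter XV]{Ta03}.

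Let $J$ be the modular conjugation of $\varphi$, and let $e_U$ be the projection onto $\overline{M_U\hat1}$. The basic construction $\ip{M,e_U}$ is the von Neumann algebra generated by $M$ and $e_U$. It satisfies the standard identities
\begin{equation}\label{eq: basic}
\ip{M,e_U}=(JM_UJ)',\qquad e_U\ip{M,e_U}e_U=M_Ue_U,\qquad e_Uxe_U=E_U(x)e_U\quad(x\in M).
\end{equation}
Moreover, $x\mapsto xe_U$ is a $*$-isomorphism of $M_U$ onto $M_Ue_U$. Following \cite{CdSHJKN}, we call $M_{V_1}$ \emph{amenable relative to $M_{V_2}$ inside $M$} if some conditional expectation $\Phi\colon\ip{M,e_{V_2}}\to M_{V_1}$ has a normal restriction to $M$.

\section{Initial letters and their projections}\label{sec: projections}

In this section we construct $P_v$ and record its properties. All the combinatorics we need is contained in one invariant of words.

\begin{defn}
A vertex $v$ is \textbf{initial} in a word $\bw$ if it occurs in $\bw$ and all letters before its first occurrence are adjacent to $v$.
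\end{defn}

Neither of the two moves changes the set of initial letters. So, by (G2), reduced products whose types have different sets of initial letters give orthogonal vectors. Note also that for reduced $\bw$, the word $v\bw$ is reduced exactly when $v$ is not initial in $\bw$.

Let $X_v$ be the set of reduced products whose type has first letter $v$. Let $Y_v$ be the set of reduced products in whose type $v$ is not initial. By the previous paragraph, $\hat X_v\perp\hat Y_v$ and
\begin{equation}\label{eq: XY}
X_v=\{ay: a\in M_v^\circ,\ y\in Y_v\}.
\end{equation}
Every reduced product lies in $X_v\cup Y_v$, because a factor corresponding to an initial letter can be commuted to the front. Hence, if $P_v$ denotes the projection onto $\overline{\spn}\,\hat X_v$, then $Q_v:=1-P_v$ is the projection onto $\overline{\spn}\,\hat Y_v$.

\begin{lem}\label{lem: projection}
Let $v\in\cV$.
\begin{enumerate}[(i)]
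\item If $v\notin U$, then $P_v\in\ip{M,e_U}$.
\item For $a\in M_v$ we have $Q_vaQ_v=\varphi(a)Q_v$. If $w\ne v$ and $w\not\sim v$, then $P_vbP_v=\varphi(b)P_v$ for $b\in M_w$.
\item There is a $*$-homomorphism $\pi\colon B(L^2(M_v,\varphi_v))\to(M_v\cup\{P_v\})''$ with $\pi(a)=a$ for all $a\in M_v$.
\item Let $u,v,w$ be distinct, with $w\not\sim v$ and with $u$ not adjacent to at least one of $v,w$. For $b\in M_w^\circ$ and $c\in M_u^\circ$, the subspaces $P_v\cH$, $bP_v\cH$, and $cbP_v\cH$ are mutually orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Take $x=x_1\cdots x_n\in X_v$ of type $\bw$, and $y\in M_u^\circ$ with $u\in U$. If $\bw u$ is reduced, then $xy\in X_v$. Otherwise some $w_i$ equals $u$ and is adjacent to all later letters. Here $i>1$, since $u\neq v$. Commuting $x_i$ to the end, we may assume $i=n>1$, and then
\[
xy=x_1\cdots x_{n-1}\bigl(x_ny-\varphi(x_ny)\bigr)+\varphi(x_ny)\,x_1\cdots x_{n-1}\in\spn X_v.
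\]
It follows that $X_v\cA\subseteq\spn X_v$, where $\cA$ is the unital $*$-algebra generated by the $M_u$, $u\in U$. Since $\cA\hat1$ is dense in $e_U\cH$, for each $x\in X_v$ the range of $xe_U$ lies in $P_v\cH$. This range also contains $\hat x$. So $P_v$ is the supremum of the range projections of the operators $xe_U\in\ip{M,e_U}$, $x\in X_v$.

\medskip\noindent(ii): By \eqref{eq: XY}, every $a\in M_v^\circ$ maps $Q_v\cH$ into $P_v\cH$, which gives the first identity. If $w\neq v$ and $w\not\sim v$, then $X_v\subseteq Y_w$, so $P_v\le Q_w$. Now compress $Q_wbQ_w=\varphi(b)Q_w$ by $P_v$.

\medskip\noindent(iii): By (ii), the formula $W(\hat a\otimes\xi)=a\xi$ defines an isometry $W\colon L^2(M_v,\varphi_v)\otimes Q_v\cH\to\cH$, and by \eqref{eq: XY} it is onto. Put $\pi(T):=W(T\otimes1)W^*$. Then $\pi$ is normal, $\pi(a)=a$ for $a\in M_v$, and $\pi(p)=Q_v$ for the projection $p$ onto $\bC\hat1$. As $M_v$ and $p$ generate $B(L^2(M_v,\varphi_v))$, the range of $\pi$ is $(M_v\cup\{P_v\})''$.

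\medskip\noindent(iv): The vertex $w$ is not initial in a word beginning with $v$, and $u$ is not initial in a word beginning with $wv$. Therefore $X_v$, $bX_v$, and $cbX_v$ consist of reduced products whose types begin with $v$, $wv$, and $uwv$, respectively. The vertex $v$ is initial in the first kind of word only, while $u$ is initial in the third kind and not in the second. So the three families are mutually orthogonal.
\end{proof}

\section{Relative amenability via projections}\label{sec: rel amen}

We first isolate the equality case of the paradoxical decomposition. It says that if two orthogonal conjugates of a projection as in Lemma~\ref{lem: projection}.(ii) fill up everything that an expectation sees, then the algebra is two-dimensional.

\begin{lem}\label{lem: equality}
Let $\Phi\colon S\to N$ be a conditional expectation, and let $A\subseteq N$ be a unital von Neumann subalgebra with a faithful state $\varphi$. Let $e\in S$ be a projection with $eae=\varphi(a)e$ for all $a\in A$, and let $s\in A$ be a unitary with $\varphi(s)=0$. If $\Phi(e+ses^*)=1$, then $\dim A=2$.
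\end{lem}

\begin{proof}
Since $ese=0$, the operator $f:=e+ses^*$ is a projection. For $T\in S$, the Schwarz inequality gives
\[
\Phi((1-f)T)\,\Phi((1-f)T)^*\le\|T\|^2\,\Phi(1-f)=0,
\]
so $\Phi(T)=\Phi(fT)$. Put $h:=\Phi(e)\geq0$. For $a\in A$ we have $fae=\varphi(a)e+\varphi(s^*a)se$, and hence
\begin{equation}\label{eq: two terms}
ah=\Phi(ae)=\Phi(fae)=\varphi(a)\,h+\varphi(s^*a)\,sh.
\end{equation}

We claim that $h$ and $sh$ are linearly independent. By hypothesis $h+shs^*=1$, so $h\ne0$. If $sh=\lambda h$, then $|\lambda|=1$ and $shs^*=\lambda(sh)^*=h$. This forces $h=1/2$ and then $s=\lambda1$, contradicting $\varphi(s)=0$.

Now suppose that $ah=0$. Then $a^*ah=0$, so \eqref{eq: two terms} applied to $a^*a$ yields $\varphi(a^*a)=0$, that is, $a=0$. Thus $a\mapsto ah$ is a linear bijection from $A$ onto $\spn\{h,sh\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

\noindent\textbf{Necessity.} Let $\Phi\colon\ip{M,e_{V_2}}\to M_{V_1}$ be a conditional expectation, and fix $v\in V_1\setminus V_2$. By Lemma~\ref{lem: projection}.(i), the domain of $\Phi$ contains $P_v$. It therefore contains the range of the map $\pi$ from Lemma~\ref{lem: projection}.(iii). The composition
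\[
E_{\{v\}}\circ\Phi\circ\pi\colon B(L^2(M_v,\varphi_v))\to M_v
\]
is contractive and fixes $M_v$ pointwise. This proves (1).

For (2), let $w\in V_1\setminus\{v\}$ with $w\not\sim v$, and consider the state $\omega:=\varphi\circ\Phi$. For $t\in V_1$ and $x\in M$ we have $\varphi(s_txs_t^*)=\varphi_t(s_tE_{\{t\}}(x)s_t^*)=\varphi(x)$, because $s_t$ lies in the centralizer of $\varphi_t$. Since $\Phi$ is $M_{V_1}$-bimodular, $\omega$ is invariant under conjugation by each $s_t$, $t\in V_1$. By Lemma~\ref{lem: projection}.(ii), the operators
\[
f_1:=Q_v+s_vQ_vs_v^*\qquad\text{and}\qquad f_2:=P_v+s_wP_vs_w^*
\]
are projections, and
\[
\omega(f_1)+\omega(f_2)=2\omega(Q_v)+2\omega(P_v)=2.
\]
Hence $\omega(f_1)=\omega(f_2)=1$ and $\omega(P_v)=1/2$. As $\varphi$ is faithful, $\Phi(f_1)=\Phi(f_2)=1$. Applying Lemma~\ref{lem: equality} with $(A,e,s)=(M_v,Q_v,s_v)$ and with $(A,e,s)=(M_w,P_v,s_w)$ gives (2a).

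If (2b) failed at some $u\in V_1\setminus\{v,w\}$, then by Lemma~\ref{lem: projection}.(iv) the projections
\[
P_v,\qquad s_wP_vs_w^*,\qquad s_us_wP_vs_w^*s_u^*
\]
would be mutually orthogonal. This is impossible, since $\omega$ takes the value $1/2$ on each of them.

\medskip\noindent\textbf{Sufficiency.} Assume (1) and (2). For $v\in V_1\setminus V_2$, let $C(v)$ consist of $v$ and its non-neighbors in $V_1$. By (2b), this set has at most two elements, and each of them is adjacent to all of $V_1\setminus C(v)$. So $C(v)$ is a connected component of the complement of the graph induced by $V_1$, and any two such sets are equal or disjoint. List the distinct ones as $C_1,\dots,C_k$, and put $C_0:=V_1\setminus(C_1\cup\dots\cup C_k)$, a subset of $V_2$. The algebras
\[
R_j:=JM_{C_j}J,\qquad j=0,\dots,k,
\]
commute pairwise and generate $JM_{V_1}J$.

For $j\ge1$ there is a conditional expectation $B(\cH)\to M_{C_j}'$. If $C_j$ is a singleton, this follows from (1), because amenability passes to commutants. If $C_j$ is a pair, then by (2a) the algebra $M_{C_j}$ is generated by two self-adjoint unitaries. They define a unitary representation $\rho$ of the amenable group $\bZ/2\bZ*\bZ/2\bZ$, and the expectation is obtained by averaging $\rho(g)T\rho(g)^*$ with an invariant mean. Conjugating by $J$, we obtain in both cases a conditional expectation $\Theta_j\colon B(\cH)\to R_j'$.

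For $i\ne j$ we have $R_i\subseteq R_j'$, so bimodularity gives $\Theta_j(R_i')\subseteq R_i'$. By \eqref{eq: basic}, the composition $\Theta:=\Theta_k\circ\dots\circ\Theta_1$ (the identity if $k=0$) therefore maps $\ip{M,e_{V_2}}\subseteq R_0'$ into
\[
R_0'\cap R_1'\cap\dots\cap R_k'=\ip{M,e_{V_1}}.
\]
It fixes $M$ pointwise, since $M\subseteq R_j'$ for every $j$. Using \eqref{eq: basic} again, define $\Phi\colon\ip{M,e_{V_2}}\to M_{V_1}$ by
\[
\Phi(T)e_{V_1}=e_{V_1}\Theta(T)e_{V_1}.
\]
Then $\Phi$ is contractive and $\Phi|_M=E_{V_1}$. So $\Phi$ is a conditional expectation onto $M_{V_1}$ that is normal on $M$. \qed

\begin{remark}
The proof of necessity did not use normality of $\Phi|_M$, while the proof of sufficiency produced $\Phi|_M=E_{V_1}$. Theorem~\ref{thm: main} thus also holds if the definition of relative amenability imposes no condition on $\Phi|_M$, or if it requires $\Phi|_M=E_{V_1}$.
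\end{remark}

\subsection{Proof of Corollary~\ref{cor: statial}}

Let $v\in V_1\setminus V_2$ and $w\in V_1\setminus\{v\}$ be non-adjacent. It suffices to show that (a$'$) is equivalent to (2a) for this pair. Put $U:=\{w\}\cap V_2$. The basic construction for $\bC\subseteq M_{\{v,w\}}$ is $B(L^2(M_{\{v,w\}}))$, so in both of its cases (a$'$) says that $M_{\{v,w\}}$ is amenable relative to $M_U$ inside $M_{\{v,w\}}$. Apply Theorem~\ref{thm: main} to the subgraph induced by $\{v,w\}$, with the vertex sets $\{v,w\}$ and $U$. There (2b) is vacuous and (2a) implies (1), so the criterion reads $\dim M_v=\dim M_w=2$. If the relative amenability in (a$'$) is taken inside $M$ instead, applying Theorem~\ref{thm: main} to $\cG$ with the same two sets gives the same criterion. \qed

\end{document}
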